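\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[sc]{titlesec}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\ldim}{\underline{\dim}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{\textsc{Necessary and sufficient conditions for higher order rectifiability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

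\begin{abstract}
We characterize rectifiability of class $C^{k,\alpha}$, and of Sobolev class $W^{s,q}$ with $s>1$, for Radon measures in $\R^n$. A measure $\mu\ll\HH^d$ is $C^{k,\alpha}$ $d$-rectifiable exactly when, at almost every point, a fixed fraction $\tau>1/2$ of the mass of each small ball lies within $O(r^{k+\alpha})$ of a polynomial graph of degree $k$, which may change with the radius $r$. No lower bound on the density is assumed, and the statement fails for $\tau=1/2$. We also determine the regularity detected by Ghinassi's weighted square function of $\beta$ numbers. It is $H^{1+\alpha}$ rectifiability, which is strictly stronger than $C^{1,\alpha}$ rectifiability. We prove this at every order, under weaker density assumptions, and with a converse.
\end{abstract}

\section{Introduction}

\subsection{Background}

Fix integers $0<d<n$. A Radon measure $\mu$ on $\R^n$ is \emph{$d$-rectifiable} if $\mu\ll\HH^d$ and $\mu$ is carried by countably many rotated graphs of Lipschitz maps $g\colon\R^d\to\R^{n-d}$. If the maps can be taken in a function space $X$, we call $\mu$ \emph{$X$-rectifiable}. Balls are closed, and we write
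\[
\theta^{*d}(\mu,x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^d},\quad
\theta_*^d(\mu,x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{r^d},\quad
\ldim(\mu,x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
Recall that $\mu\ll\HH^d$ if and only if $\theta^{*d}<\infty$ almost everywhere.

When $0<\theta^{*d}<\infty$ a.e., rectifiability is equivalent to the a.e.\ finiteness of $\int_0^1\beta_2(x,r)^2\,dr/r$, where $\beta_2$ is the $L^2$ Jones number \cite{AT,T15}. Ghinassi \cite[Theorem II]{G} proved that if $0<\alpha<1$ and
\begin{equation}\label{ghi}
\theta^{*d}(\mu,x)>0,\qquad\theta_*^d(\mu,x)<\infty,\qquad\int_0^1\frac{\beta_2(x,r)^2}{r^{2\alpha}}\frac{dr}r<\infty\qquad\text{for $\mu$-a.e.\ $x$},
\end{equation}
then $\mu$ is $C^{1,\alpha}$-rectifiable. She asked for necessary conditions, and proposed that polynomials should replace planes at higher orders. Del Nin and Idu \cite{DI} showed that, for sets of finite $\HH^d$ measure, a bound $\beta_p(x,r)=O(r^\alpha)$ already gives $C^{1,\alpha}$ rectifiability. Hoffman \cite{H} then suggested that the square function in \eqref{ghi} should give more regularity than this. We settle these three points.

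\subsection{Outline of the paper and main results}

Fix an integer $k\ge1$ and a constant $L\ge1$. The results hold for every choice of $L$. We write $\Gamma^t$ for the closed $t$-neighborhood of a set $\Gamma$.

\begin{defin}
Let $\G(x,r)$ be the family of graphs
\[
\Gamma=\{x+r(v+Q(v)):v\in V\},
\]
where $V$ is a linear $d$-plane and $Q\colon V\to V^\perp$ is a polynomial of degree at most $k$ with $|Q(v)|\le L$ for $|v|\le1$. For $0<\tau<1$ and $1\le p\le\infty$ set
\begin{align*}
b^\mu_{k,\tau}(x,r)&=\inf\big\{t\ge0:\ \mu(B(x,r)\cap\Gamma^{tr})\ge\tau\mu(B(x,r))\text{ for some }\Gamma\in\G(x,r)\big\},\\
\beta^\mu_{k,p}(x,r)&=\inf_{\Gamma\in\G(x,r)}\Big\|\frac{\dist(\cdot,\Gamma)}r\Big\|_{L^p(B(x,r),\,r^{-d}\mu)}.
\end{align*}
For either coefficient $a$, and for $s>1$ and $1\le q\le\infty$, put
\[
J_{s,q}[a](x)=\big\|r^{1-s}a(x,r)\big\|_{L^q((0,1),\,dr/r)}.
\]
\end{defin}

By compactness and semicontinuity, the infima are attained and the coefficients are Borel functions of $(x,r)$. The family $\G(x,r)$ contains all $d$-planes meeting $B(x,r)$, and $\beta^\mu_{1,p}$ is the usual Jones number. The number $b^\mu_{k,\tau}$ is a quantile of the distance to $\Gamma$, so it puts no constraint on the remaining fraction $1-\tau$ of the mass.

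\begin{thmI}\label{I}
Let $0<\alpha\le1$ and $\frac12<\tau<1$. A Radon measure $\mu\ll\HH^d$ is $C^{k,\alpha}$-rectifiable if and only if
\[
\limsup_{r\to0}\frac{b^\mu_{k,\tau}(x,r)}{r^{k-1+\alpha}}<\infty\qquad\text{for $\mu$-a.e.\ $x$.}
\]
\end{thmI}

Let $B^s_q$ denote the Besov space $B^s_{q,q}(\R^d)$. With $k=\lfloor s\rfloor$, it consists of the $g\in L^q$ for which $|y|^{-s}\|\Delta_y^{k+1}g\|_{L^q}$ belongs to $L^q(dy/|y|^d)$, where $\Delta_yg=g(\cdot+y)-g$. For non-integer $s$ this is the Sobolev space $W^{s,q}$, and $B^s_2=H^s$ for all $s$.

\begin{thmI}\label{II}
Let $s>1$, $k=\lfloor s\rfloor$, $1\le q\le\infty$ and $\frac12<\tau<1$. A Radon measure $\mu\ll\HH^d$ is $B^s_q$-rectifiable if and only if $J_{s,q}[b^\mu_{k,\tau}]<\infty$ $\mu$-a.e.
\end{thmI}

From now on $(X,k,s,q)$ denotes either $(C^{k,\alpha},k,k+\alpha,\infty)$ as in Theorem \ref{I}, or $(B^s_q,\lfloor s\rfloor,s,q)$ as in Theorem \ref{II}. In both cases $s>1$ and $k\le s\le k+1$.

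\begin{thmI}\label{III}
Let $\mu$ be a Radon measure and $1\le p\le\infty$.
\begin{enumerate}
\item[(1)] Suppose that for $\mu$-a.e.\ $x$,
\[
\ldim(\mu,x)<d+p(s-1),\qquad\theta_*^d(\mu,x)<\infty,\qquad J_{s,q}[\beta^\mu_{k,p}](x)<\infty.
\]
Then $\mu$ is $X$-rectifiable.
\item[(2)] Conversely, suppose that $\mu$ is $X$-rectifiable and $s>d(\frac1q-\frac1p)$. Then there are disjoint Borel sets $E_i$ covering $\mu$-almost all of $\R^n$ such that each $\mu|_{E_i}$ satisfies the hypotheses of \textup{(1)}.
\end{enumerate}
\end{thmI}

\begin{rk}
If $\theta^{*d}>0$ then $\ldim\le d$. Taking $k=1$ and $p=q=2$, we see that \eqref{ghi} implies $H^{1+\alpha}$ rectifiability, and that a measure is $H^{1+\alpha}$-rectifiable exactly when it splits into countably many pieces satisfying \eqref{ghi}. This class is strictly smaller than that of $C^{1,\alpha}$-rectifiable measures (Example \ref{weier}). The case $k=1$, $q=\infty$ contains the $\beta_p$ criterion of \cite{DI}.
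\end{rk}

\begin{rk}
An $H^k$ function agrees with $C^k$ functions outside sets of arbitrarily small measure \cite{CZ}. So for $k\ge2$, a measure $\mu\ll\HH^d$ is $C^k$-rectifiable if and only if $\int_0^1b^\mu_{k,\tau}(x,r)^2\,r^{2-2k}\,dr/r<\infty$ a.e. This is a higher order counterpart of the theorem of Azzam and Tolsa.
\end{rk}

The proofs rest on two more technical statements, in which $\frac12<\tau<1$. The first produces Lipschitz graphs and the second improves their regularity.

\begin{thmA}\label{A}
Let $\mu\ll\HH^d$ be a Radon measure. Suppose that for $\mu$-a.e.\ $x$ there is $\eta>0$ such that, for all small $r$, the interval $[r-r^{1+\eta},r]$ contains a radius $\rho$ with
\begin{equation}\label{hyp}
b^\mu_{k,\tau}(x,\rho)\le\rho^\eta\qquad\text{or}\qquad\mu(B(x,\rho))\le\rho^{\ldim(\mu,x)+\eta}.
\end{equation}
Then $\mu$ is $d$-rectifiable.
\end{thmA}

\begin{thmA}\label{B}
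Let $\mu$ be $d$-rectifiable with $J_{s,q}[b^\mu_{k,\tau}]<\infty$ $\mu$-a.e. Then $\mu$ is $X$-rectifiable. The graphs can be chosen so that $\mu$-a.e.\ point lies on one whose slope $\|Dg\|$ at that point is at most $\frac12$.
\end{thmA}

\subsection{Plan of the paper}

Section \ref{s2} deduces Theorems \ref{I}--\ref{III} from Theorems \ref{A} and \ref{B}, which are proved in Section \ref{s3}. Section \ref{s4} gives examples concerning the sharpness of the hypotheses and conclusions.

\subsection{Motivation and related work}

Higher order rectifiability goes back to Anzellotti and Serapioni \cite{AS}. Santilli \cite{Sa} characterized $C^{k,\alpha}$-rectifiable sets by approximation with one polynomial graph, the same at all scales, outside a set of density zero. Idu and Maiale \cite{IM} proved a version of this in Carnot groups.

The result closest to Theorem \ref{I} is \cite[Theorem 1.2]{DI}, where $k=1$ and the plane may change with the scale. It assumes positive lower density, and an exceptional mass below $240^{-d-1}$ times the lower density, up to normalizing factors. Del Nin and Idu leave open whether the lower density assumption can be removed. Theorem \ref{I} removes it when the exceptional mass is measured against the mass of the ball, gives the optimal constant, and covers all $k$. As in their work, consecutive approximating surfaces must be close because the mass cannot concentrate near their intersection. The main new point is that this argument survives densities as small as a power of $r$, and that lower densities occur with summable probability.

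For functions, the models for Theorems \ref{II} and \ref{III} are the pointwise theorems of Stein and Zygmund \cite{SZ} and the norm estimates of Dorronsoro \cite{D}. Hoffman \cite{H} proved Carleson measure versions of the latter. Quantiles in local approximation appear in Str\"omberg \cite{St}. Our extension step adapts the usual construction from nearly best polynomials, as in \cite{Sh}, and the comparison of polynomials on overlapping sets is also used in \cite{Sa,IM}.

\subsection{Further developments}

Theorems \ref{I} and \ref{II} assume $\mu\ll\HH^d$. This is necessary for the conclusion and cannot simply be dropped (Example \ref{cantor}). We have not determined whether it can be relaxed to $\theta_*^d<\infty$, as it can in Theorem \ref{III}. Our results are qualitative, and we do not address the parametrization theorems of \cite{G}.

\section{Proof of Theorems \ref{I}, \ref{II} and \ref{III} on rectifiability}\label{s2}

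\subsection{Preliminaries}

Measures are regarded as outer measures, and $|U|$ is the Lebesgue measure of $U\subset\R^d$. Constants $c,C$ may depend on all fixed parameters, but not on the scale. We abbreviate $b=b^\mu_{k,\tau}$.

Let $\Gamma\in\G(x,r)$ be given by $V$ and $Q$. Its \emph{defining polynomial} is $F(z)=\pi_{V^\perp}\zeta-Q(\pi_V\zeta)$, where $\zeta=(z-x)/r$. The derivatives of $Q$ are uniformly bounded on bounded sets. This gives the following facts, in which $B\subset B(x,10r)$ is a ball of radius $\rho$.
\begin{enumerate}
\item[(G1)] $\dist(z,\Gamma)\le r|F(z)|$ for all $z$, and $r|F(z)|\le C\dist(z,\Gamma)$ for $z\in B(x,10r)$.
\item[(G2)] If $0<w\le\rho$, any subset of $B\cap\Gamma^{3w}$ is covered by $C(\rho/w)^d$ balls of radius $w$ centered in that subset.
\item[(G3)] $\Gamma\cap B$ lies within $C\rho^2/r$ of a $d$-plane that meets $B$.
\end{enumerate}

Let $\mu\ll\HH^d$, let $\Sigma$ be the graph of a $\Lambda$-Lipschitz map $f$, and put $\Phi(u)=(u,f(u))$. Then $\mu|_\Sigma=\Phi_\#(h\,du)$ with $h\in L^1_{\rm loc}$. Call $x=\Phi(u)$ \emph{typical} if $f$ is differentiable at $u$, if $u$ is a Lebesgue point of $h$ with $0<h(u)<\infty$, and if $x$ is a $\mu$-density point of $\Sigma$. Then $\mu$-a.e.\ point of $\Sigma$ is typical. At such a point, uniformly in Borel sets $S\subset B(x,r)$,
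\begin{equation}\label{typ}
\mu(S)=h(u)|\Phi^{-1}S|+o(r^d),\qquad B\big(u,r/\sqrt{1+\Lambda^2}\big)\subset\Phi^{-1}B(x,r)\subset B(u,r).
\end{equation}

\subsection{A sufficient condition involving quantiles}

\begin{lem}\label{radii}
Let $J_{s,q}[a](x)<\infty$ and $\eta>0$. For all small $r$, the interval $[r-r^{1+\eta},r]$ contains a radius $\rho$ with $a(x,\rho)\le\rho^{s-1-2\eta}$.
\end{lem}
\begin{proof}
The interval has $d\rho/\rho$ measure at least $r^\eta$. If it contains no such radius, then $J_{s,q}[a](x)\ge r^{-2\eta}r^{\eta/q}\ge r^{-\eta}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{I} and \ref{II}]
In both cases $J_{s,q}[b]<\infty$ a.e. Lemma \ref{radii} with $\eta=(s-1)/3$ gives the first alternative in \eqref{hyp}. Now apply Theorem \ref{A} and then Theorem \ref{B}.
\end{proof}

\subsection{A sufficient condition involving $\beta_p$ numbers}

To reach the hypothesis $\theta_*^d<\infty$ we use two results of Edelen, Naber and Valtorta.

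\begin{thm}[{\cite[Sections 2.2 and 2.4]{ENV}}]\label{env}
Let $\nu$ be a finite Borel measure.
\begin{enumerate}
\item[(a)] Suppose that $\nu$ is supported in a compact set $\mathcal C\subset B(0,\frac12)$, and that for each $z\in\mathcal C$ there is $r_z\in(0,1]$ with $\nu(B(z,r_z))\le Mr_z^d$ and $\int_{r_z}^2\beta^\nu_{1,2}(z,\rho)^2\,d\rho/\rho\le M$. Then $\nu(\R^n)\le C(n)M$.
\item[(b)] If $\theta^{*d}(\nu,x)>0$, $\theta_*^d(\nu,x)<\infty$ and $\int_0^1\beta^\nu_{1,2}(x,\rho)^2\,d\rho/\rho<\infty$ for $\nu$-a.e.\ $x$, then $\nu$ is $d$-rectifiable. In particular $\nu\ll\HH^d$.
\end{enumerate}
\end{thm}

\begin{lem}\label{ac}
If $\theta_*^d(\mu,x)<\infty$ and $J_{s,q}[\beta^\mu_{k,p}](x)<\infty$ for $\mu$-a.e.\ $x$, then $\mu\ll\HH^d$.
\end{lem}
\begin{proof}
We may assume that $\mu$ is finite. Fix $M$ and let $E=\{\theta_*^d<M,\ J_{s,q}[\beta^\mu_{k,p}]\le M\}$. Put $\kappa=\min\{1,(s-1)/(d+4)\}$. We claim that for $x\in E$, all small $\rho$ (uniformly in $x$), and all $\nu\le\mu$,
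\begin{equation}\label{flat}
\beta^\nu_{1,2}(x,\rho)^2\le C\rho^\kappa\big(1+\rho^{-d}\nu(B(x,\rho))\big).
\end{equation}
Write $\rho=R^{1+\kappa}$. Choose $R'\in[R,2R]$ with $\beta^\mu_{k,p}(x,R')\le CR^{s-1}$, and a minimizing graph $\Gamma$. By Chebyshev's inequality, the points of $B(x,\rho)$ farther than $R^{1+2\kappa}$ from $\Gamma$ have mass at most $CR^{d+s-1-2\kappa}\le CR^{2\kappa}\rho^d$. By (G3), the other points lie within $CR^\kappa\rho$ of a plane meeting $B(x,2\rho)$. Since $R^{2\kappa}\le\rho^\kappa$, this proves \eqref{flat}.

Call a dyadic radius $r$ \emph{heavy} for $z$ if $\mu(B(z,r))\ge r^{d-\kappa/2}$, and \emph{light} if $\mu(B(z,r))\le2^dMr^d$. Let $G_r$ be the set of $z\in E$ for which $r$ is heavy and there is a light radius $r_z<r$ with no heavy radius in $[r_z,r)$. Every point of $E$ has arbitrarily small light radii. So a point of $E$ with arbitrarily small heavy radii belongs to infinitely many $G_r$.

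Let $r$ be small. Since $r$ is heavy on $G_r$, a maximal $r/4$-separated subset of $G_r$ has at most $C\mu(\R^n)r^{\kappa/2-d}$ points. Let $x$ be one of them, and let $\nu$ be the restriction of $\mu$ to a compact set $\mathcal C\subset G_r\cap B(x,r/4)$. For $z\in\mathcal C$ we have $\mathcal C\subset B(z,r/2)$, and hence $\nu(B(z,\rho))\le C\rho^{d-\kappa/2}$ for all $\rho\ge r_z$. By \eqref{flat}, $\int_{r_z}^{2r}\beta^\nu_{1,2}(z,\rho)^2\,d\rho/\rho\le C$. Theorem \ref{env}(a), rescaled, gives $\nu(\R^n)\le Cr^d$. Therefore $\mu(G_r)\le C\mu(\R^n)r^{\kappa/2}$.

By the Borel--Cantelli lemma, a.e.\ $z\in E$ has only finitely many heavy radii below $1$. Then \eqref{flat} gives $\beta^\mu_{1,2}(z,\rho)^2\le C\rho^{\kappa/2}$ for small $\rho$. As $M$ is arbitrary, Theorem \ref{env}(b) applies to the restriction of $\mu$ to $\{\theta^{*d}(\mu,\cdot)=\infty\}$. That set is $\HH^d$-null, so it is $\mu$-null.
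\end{proof}

\begin{proof}[Proof of Theorem \ref{III}(1)]
By Lemma \ref{ac}, $\mu\ll\HH^d$. Fix $x$ as in the hypothesis and put $t=\ldim(\mu,x)$. Choose $0<\eta<(s-1)/3$ with $t+\eta<d+p(s-1-3\eta)$. Let $\rho$ be given by Lemma \ref{radii} for $a=\beta^\mu_{k,p}$, and let $\Gamma$ be a minimizing graph. Then
\[
\mu\big(B(x,\rho)\setminus\Gamma^{\rho^{1+\eta}}\big)\le\rho^{d+p(s-1-3\eta)}\le(1-\tau)\rho^{t+\eta}
\]
for small $\rho$; the left side vanishes if $p=\infty$. So one of the alternatives in \eqref{hyp} holds, and $\mu$ is $d$-rectifiable by Theorem \ref{A}.

By \eqref{typ}, $\mu(B(x,r))\ge c(x)r^d$ for a.e.\ $x$ and small $r$. Chebyshev's inequality now gives $b(x,r)\le C(x)\beta^\mu_{k,p}(x,r)$, and Theorem \ref{B} applies.
\end{proof}

\subsection{Necessary conditions}

Let $\osc_pg(u,r)$ be the least value of $\big(|B(u,r)|^{-1}\int_{B(u,r)}|g-P|^p\big)^{1/p}$ over polynomials $P$ of degree at most $k$, with the usual meaning for $p=\infty$. If $g\in X$ and $s>d(\frac1q-\frac1p)$, then
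\begin{equation}\label{osc}
r^{-s}\osc_pg(u,r)\in L^q\big(\R^d\times(0,1),\,du\,dr/r\big),
\end{equation}
and for $q=\infty$ this function is bounded everywhere. For $X=C^{k,\alpha}$ this is Taylor's theorem. For $X=B^s_q$ see \cite{D} and \cite[Theorem 3.5.1]{Tr}. The value $p=1$ is always allowed.

\begin{proof}[Proof of necessity in Theorems \ref{I} and \ref{II}, and of Theorem \ref{III}(2)]
Let $\Sigma$ be the graph of a Lipschitz map $g\in X$, and let $x=\Phi(u)$ be typical with $\|Dg(u)\|<L$. Let $P_r$ attain $\osc_pg(u,r)$. By differentiability, $P_r$ differs from the first order Taylor polynomial of $g$ by $o(r)$ in $L^p$ mean on $B(u,r)$. Since it has degree at most $k$, the same holds uniformly on $B(u,r)$. So the graph of $P_r$ belongs to $\G(x,r)$ for small $r$.

Take $p=1$. The set where $|g-P_r|>A\osc_1g(u,r)$ occupies at most a fraction $1/A$ of $B(u,r)$. For large $A$, \eqref{typ} gives
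\begin{equation}\label{nec}
b(x,r)\le Ar^{-1}\osc_1g(u,r)\qquad\text{for small $r$}.
\end{equation}
By \eqref{osc}, $J_{s,q}[b]<\infty$ at $\mu$-almost every such $x$. When $q=\infty$, the function $r^{1-s}b(x,r)$ is bounded.

It remains to arrange that $\|Dg(u)\|<L$. Apply the above to $\mu|_\Sigma$, with $L$ replaced by a number larger than the Lipschitz constant of $g$. Theorem \ref{B}, for that value of $L$, then covers $\mu|_\Sigma$ by graphs of class $X$ with slope at most $\frac12$ at almost every relevant point. Applying \eqref{nec} to these new graphs, with the original $L$, proves necessity in Theorems \ref{I} and \ref{II}.

For Theorem \ref{III}(2), choose disjoint Borel sets $E_i$ of full total measure, each contained in the part of one of the new graphs where $\|Dg\|\le\frac12$ and $h\le M_i$. Then $\beta^{\mu|_{E_i}}_{k,p}(x,r)\le C(M_i)r^{-1}\osc_pg(u,r)$ for a.e.\ $x\in E_i$ and small $r$. We conclude by \eqref{osc}. The two density conditions follow from \eqref{typ}.
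\end{proof}

\section{The more technical results}\label{s3}

\subsection{Estimates on polynomial graphs}

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $B\subset\R^d$ is a ball, $U\subset B$ is measurable, and $P$ is a polynomial of degree at most $m$, then
\begin{equation}\label{remez}
\sup_B|P|\le(4d|B|/|U|)^m\sup_U|P|.
\end{equation}
Put $N=2k^2$.

\begin{lem}\label{rem}
Let $\nu(B(z,\rho))\le\rho^d$ for all balls. Let $\Gamma\in\G(x,r)$, $0<w\le1$ and $S\subset B(x,r)\cap\Gamma^{wr}$, and suppose that $m=r^{-d}\nu(S)>0$.
\begin{enumerate}
\item[(a)] If $\Gamma'\in\G(x',r')$, $r/2\le r'\le2r$ and $S\subset B(x',r')\cap(\Gamma')^{wr}$, then every point of $\Gamma\cap B(x,10r)$ is within $Cwm^{-N}r$ of $\Gamma'$.
\item[(b)] If $S$ does not meet $B(x,(1-w)r)$, then $m\le Cw^{1/N}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $x=0$ and $r=1$, and put $\phi(v)=v+Q(v)$. By (G1), $|z-\phi(\pi_Vz)|\le Cw$ on $S$. Take a maximal $w$-separated subset of $\pi_VS$, with $M$ points. The part of $S$ above each of the corresponding balls of radius $w$ has diameter at most $Cw$, so $m\le CMw^d$. Let $U\subset V$ be the union of the concentric balls of radius $w/2$. Then $|U|\ge cm$, and $\phi(U)$ lies within $Cw$ of $S$.

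Let $G$ be a polynomial on $\R^n$ of degree at most $2k$, with coefficients bounded by $C$ and $|G|\le Cw$ on $S$. Then $|G\circ\phi|\le Cw$ on $U$. By \eqref{remez}, $|G\circ\phi(v)|\le Cwm^{-N}$ for $|v|\le10$. For (a), take $G$ to be the defining polynomial of $\Gamma'$ and use (G1). For (b), take $G(z)=|z|^2-1$ and note that $G(\phi(v))\ge3$ when $|v|=2$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The hypothesis persists when $\eta$ decreases, so we consider only $\eta\le1$.

\begin{lem}\label{dimd}
We have $\ldim(\mu,x)=d$ for $\mu$-a.e.\ $x$.
\end{lem}
\begin{proof}
Since $\theta^{*d}<\infty$, we have $d\le\ldim\le n$ a.e. Suppose the lemma fails. Then there are $\eta>0$ and $t>d$ such that, for every $\delta>0$, the points where the hypothesis holds with $\eta$ and $|\ldim-t|<\delta$ form a set of positive measure. Fix $\delta$ with $2\delta<\eta$ and $(2+\eta)\delta<\eta(t-d)$. For some $r_0>0$, one of these points, $x$, is a density point of
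\[
A=\{y:\mu(B(y,r))\le r^{t-\delta}\text{ for all }r\le r_0\}.
\]
There are arbitrarily small $r$ with $\mu(B(x,r))\ge r^{t+\delta}$. For such $r$, take $\rho\in[r,2r]$ satisfying \eqref{hyp}. The second alternative is impossible. So, for some $\Gamma\in\G(x,\rho)$, the set $A\cap B(x,\rho)\cap\Gamma^{\rho^{1+\eta}}$ has mass at least $\frac12r^{t+\delta}$. Covering it by (G2), we get
\[
\tfrac12r^{t+\delta}\le Cr^{-d\eta}r^{(1+\eta)(t-\delta)},
\]
which is false for small $r$.
\end{proof}

The sets $\{x:|x|\le M,\ \mu(B(x,r))\le Mr^d\text{ for }r\le1\}$ exhaust $\mu$. Restrict $\mu$ to one of them and multiply by a small constant. This gives a finite measure $\nu$ with $\nu(B(z,\rho))\le\rho^d$ for all balls. By the density theorem, $\ldim(\nu,\cdot)=d$ a.e., and $\nu$ satisfies the hypothesis of Theorem \ref{A} with a slightly smaller $\tau$, which is still larger than $\frac12$.

Fix $\eta,r_0>0$. Let $E$ be the set of points where $\ldim(\nu,\cdot)=d$ and the hypothesis for $\nu$ holds with this $\eta$ for all $r\le r_0$. It suffices to cover $\nu$-almost all of $E$ by Lipschitz graphs. Put
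\[
\sigma=\eta/8,\qquad\e_0=\frac{\sigma}{2N(2n+2)}.
\]

\begin{lem}\label{key}
Let $0<\e\le\e_0$ and let $r$ be small enough. For every $x\in\R^n$, the set
\[
H(x,r)=\big\{y\in E\cap B(x,r):\ \nu(B(y,r^{1+\e}))\ge r^{d+(n+2)\e}\big\}
\]
lies within $3r^{1+\e}$ of a single graph $\Gamma\in\G(x_0,R_0)$, where $x_0\in B(x,r)$ and $R_0\ge5r$.
\end{lem}
\begin{proof}
Write $H=H(x,r)$, $I=[r^{1+\e},r^{1-\e}]$ and $\vartheta=r^{\sigma/(2N)}$. For $y\in H$ and $\rho\in I$,
\begin{equation}\label{low}
\nu(B(y,\rho))\ge r^{d+(n+2)\e}\ge\vartheta\rho^d,\qquad\rho^\eta\le r^{4\sigma}<\vartheta.
\end{equation}
This excludes the second alternative in \eqref{hyp}. Hence every interval $[(1-r^\sigma)\rho',\rho']\subset I$ contains a \emph{good} radius $\rho$ for $y$. By this we mean that, for some $\Gamma\in\G(y,\rho)$, the set $S=B(y,\rho)\cap\Gamma^{r^{4\sigma}\rho}$ satisfies $\nu(S)\ge\tau\nu(B(y,\rho))$.

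\emph{A common top scale.} Fix $x_0\in H$. There is $R\in\{6r,12r,\dots\}$ with $R+3r\le r^{1-\e}$ and
\begin{equation}\label{top}
\nu(B(x_0,R+3r))\le(\tau+\tfrac12)\,\nu(B(x_0,R-3r)).
\end{equation}
Otherwise $\nu(B(x_0,r^{1-\e}))\ge(\tau+\frac12)^{r^{-\e}/7}r^{d+(n+2)\e}>1$, contrary to the growth bound.

\emph{A chain of graphs.} Let $y\in H$. Choose a good radius in each interval $[(1-r^\sigma)^{i+1}R,(1-r^\sigma)^iR]$, $i\ge0$, that is contained in $I$. List them as $\rho_0\le\dots\le\rho_l$, with balls $B_i=B(y,\rho_i)$, graphs $\Gamma_i$ and sets $S_i$. For small $r$,
\[
\rho_0\le\tfrac32r^{1+\e},\qquad\rho_i\ge(1-2r^\sigma)\rho_{i+1},\qquad R-r\le\rho_l\le R,\qquad l\le Cr^{-\sigma}\log(1/r).
\]
Lemma \ref{rem}(b) with $w=2r^\sigma$, together with \eqref{low}, gives
\[
\nu(S_{i+1}\setminus B_i)\le C\vartheta^2\rho_{i+1}^d\le C\vartheta\,\nu(B_{i+1}).
\]
Since $\tau>\frac12$, it follows that
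\[
\nu(S_i\cap S_{i+1})\ge\nu(S_{i+1}\cap B_i)-\nu(B_i\setminus S_i)\ge(2\tau-1-C\vartheta)\nu(B_{i+1})\ge c\vartheta\rho_{i+1}^d.
\]
By Lemma \ref{rem}(a), every point of $\Gamma_i\cap B(y,10\rho_i)$ is within
\begin{equation}\label{step}
Cr^{4\sigma}\vartheta^{-N}r^{1-\e}\le r^{1+3\sigma}
\end{equation}
of $\Gamma_{i+1}$.

\emph{Joining the chains.} Let $\Gamma$ and $S$ be the last graph and set in the chain for $x_0$. The last balls of the chains for $y$ and $x_0$ both contain $B(x_0,R-3r)$, and both are contained in $B(x_0,R+3r)$. By \eqref{top} and \eqref{low},
\[
\nu(S_l\cap S)\ge2\tau\nu(B(x_0,R-3r))-\nu(B(x_0,R+3r))\ge(\tau-\tfrac12)\nu(B(x_0,R-3r))\ge c\vartheta R^d.
\]
So the bound \eqref{step} also holds for $i=l$, with $\Gamma_{l+1}=\Gamma$.

As $S_0\ne\emptyset$, there is $z_0\in\Gamma_0$ with $|z_0-y|\le2r^{1+\e}$. Choose successively $z_{i+1}\in\Gamma_{i+1}$ with $|z_{i+1}-z_i|\le r^{1+3\sigma}$. The total displacement is at most $(l+1)r^{1+3\sigma}\le r^{1+\e}$. Thus each $z_i$ stays in $B(y,3r^{1+\e})\subset B(y,10\rho_i)$, which justifies the next choice. In the end $\dist(y,\Gamma)\le3r^{1+\e}$.
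\end{proof}

\begin{lem}\label{exact}
For every $\delta>0$ and $\nu$-a.e.\ $y\in E$, we have $\nu(B(y,r))\ge r^{d+\delta}$ for all small $r$.
\end{lem}
\begin{proof}
Fix $0<\e\le\e_0$ and put $D(r)=\{y\in E:\nu(B(y,r))\ge r^{d+\e}\}$. We claim that for small $r$,
\begin{equation}\label{bc}
\nu\big(D(r)\setminus D(r^{1+\e})\big)\le Cr^{\e^2}\nu(\R^n).
\end{equation}
A maximal $r$-separated subset of $D(r)$ has at most $Cr^{-d-\e}\nu(\R^n)$ points. Let $x$ be one of them. The set $E\cap B(x,r)\setminus H(x,r)$ is covered by $Cr^{-n\e}$ balls of radius $r^{1+\e}$ centered in it, so its mass is at most $Cr^{d+2\e}$. By Lemma \ref{key} and (G2), the set $H(x,r)\setminus D(r^{1+\e})$ is covered by $Cr^{-d\e}$ balls of radius $r^{1+\e}$ centered in it. Its mass is therefore at most
\[
Cr^{-d\e}r^{(1+\e)(d+\e)}=Cr^{d+\e+\e^2}.
\]
Summing over $x$ proves \eqref{bc}.

Put $r_{ij}=2^{-i(1+\e)^j}$ for $i\ge1$ and $j\ge0$. Then $\sum_{i,j}r_{ij}^{\e^2}<\infty$. By Borel--Cantelli, for a.e.\ $y\in E$ and all large $i$, the implication $y\in D(r_{ij})\Rightarrow y\in D(r_{i,j+1})$ holds for every $j$. Since $\ldim(\nu,y)=d$, we have $y\in D(r_{i0})$ for infinitely many $i$. So there is $i$ with $y\in D(r_{ij})$ for all $j$. Hence $\nu(B(y,r))\ge r^{(1+\e)(d+\e)}$ for all $r\le2^{-i}$. Take $\e$ small in terms of $\delta$.
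\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Put $\e=\e_0$, $\gamma=\e/3$ and $\delta=\gamma/(2N)$. By Lemma \ref{exact}, it suffices to treat, for fixed $r_1>0$, the set $Z$ of $y\in E$ with $\nu(B(y,\rho))\ge\rho^{d+\delta}$ for all $\rho\le r_1$.

For small $r$ we have $Z\cap B(x,r)\subset H(x,r)$. Let $x\in Z$ and $\rho=r^{1+\e/2}$. By Lemma \ref{key} and (G3), $Z\cap B(x,\rho)$ lies within $Cr^{1+\e}\le\rho^{1+\gamma}$ of a $d$-plane $P(x,\rho)$, which we may take through $x$.

For a.e.\ $x\in Z$ and small $\rho$, we have $\nu(Z\cap B(x,\rho))\ge\frac12\rho^{d+\delta}$. By Lemma \ref{rem}(a), the angle between $P(x,\rho)$ and $P(x,2\rho)$ is at most $C\rho^{\gamma-N\delta}=C\rho^{\gamma/2}$. So the planes $P(x,2^{-j})$ converge to a plane $T_x$, and
\[
\dist(y,T_x)\le C|y-x|^{1+\gamma/2}\qquad\text{for all $y\in Z$ near $x$}.
\]
Sort these points $x$ into countably many sets, according to the direction of $T_x$ up to a small angle and the size of the neighborhood in which the estimate holds. Cut each set into pieces of small diameter. All chords of a piece make a small angle with a fixed plane, so the piece lies on a Lipschitz graph.
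\end{proof}

\subsection{Proof of Theorem \ref{B}}

Choose $0<\Lambda\le\frac12$, $\frac12<\lambda<1$ and $\tau_1$ so that
\[
\tau(1+\Lambda^2)^{-d/2}\lambda^d>\tau_1,\qquad\tau_1(1+\lambda^d)>1.
\]
This is possible because $\tau>\frac12$. Put $\rho_j=\lambda^j$. By \cite[3.2.29]{F} and localization, $\mu$ is carried by countably many rotated graphs of $\Lambda$-Lipschitz $C^1$ maps. Fix one of them, $f$.

Say that $u\in\R^d$ is \emph{regular} if there is a sequence $(e_j(u))\in\ell^q$ such that, for all large $j$, there are a polynomial $P_{u,j}$ of degree at most $k$ and a measurable set $U_{u,j}\subset B(u,\rho_j)$ with
\begin{equation}\label{reg}
|U_{u,j}|\ge\tau_1|B(u,\rho_j)|,\qquad|f-P_{u,j}|\le e_j(u)\rho_j^s\ \text{ on }U_{u,j}.
\end{equation}
By the choice of $\tau_1$, any sets of this size satisfy
\begin{equation}\label{over}
|U_{u,j}\cap U_{u,j+1}|\ge c\rho_j^d.
\end{equation}

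\begin{prop}\label{p1}
If $x=\Phi(u)$ is typical and $J_{s,q}[b](x)<\infty$, then $u$ is regular.
\end{prop}

\begin{prop}\label{p2}
There are countably many Lipschitz $C^1$ maps $g_i\in X$ such that every regular point lies in one of the sets $\{f=g_i\}$.
\end{prop}

Theorem \ref{B} follows from these two statements, since $Dg_i=Df$ almost everywhere on $\{f=g_i\}$.

The difficulty in Proposition \ref{p1} is that a polynomial graph over one plane is not a polynomial graph over another. We control the discrepancy by the quantity
\[
K(P)=\max_{2\le i\le k}|D^iP(0)|^{1/(i-1)},
\]
which scales like a curvature. We set $K(P)=0$ if $k=1$.

\begin{lem}\label{base}
Let $V,W$ be linear $d$-planes. Let $\Gamma$ be the graph of a polynomial $Q\colon V\to V^\perp$ of degree at most $k$ with $Q(0)=0$, and put $K=K(Q)$. Suppose that the tangent plane to $\Gamma$ at $0$ has slope at most $2L$ over both $V$ and $W$. Then there is a smooth map $g\colon W\cap B(0,c/K)\to W^\perp$ with
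\[
|D^ig|\le CK^{i-1}\qquad(1\le i\le k+1),
\]
whose graph is contained in $\Gamma$ and contains $\Gamma\cap B(0,c/K)$.
\end{lem}
\begin{proof}
If $K=0$, then $\Gamma$ is a plane. Otherwise dilate so that $K=1$. The coefficients of $Q$ are then bounded by $C$, and the differential at $0$ of $v\mapsto\pi_W(v+Q(v))$ has inverse bounded by $C$. Apply the inverse function theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Assume $x=0$. Choose $r_j\in[\rho_{j+1},\rho_j]$ so that the numbers $e_j=r_j^{1-s}b(0,r_j)$ form a sequence in $\ell^q$. Let $\Gamma_j\in\G(0,r_j)$ attain $b(0,r_j)$, with data $V_j$, $Q_j$ and defining polynomial $F_j$. Put
\[
U_j=\Phi^{-1}\big(B(0,r_j)\cap\Gamma_j^{e_jr_j^s}\big).
\]
By \eqref{typ}, $|U_j|\ge\tau_1|B(0,\rho_j)|$ for large $j$.

\emph{Step 1: the rescaled graphs flatten.} Let $T$ be the graph of $Df(0)$. The polynomials $v\mapsto F_j(r_jv,r_jDf(0)v)$ are $o(1)$ on $r_j^{-1}U_j$, so they tend to zero by \eqref{remez}. Hence, for any limit point $(V,Q)$ of $(V_j,Q_j)$, the graph of $Q$ contains $T$. Then $\pi_V$ is injective on $T$, so it maps $T$ onto $V$. Thus the graph equals $T$, and $Q$ is linear with norm at most $L$.

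It follows that, for large $j$, there is $z_j\in\Gamma_j\cap(\{0\}\times\R^{n-d})$ with $|z_j|=o(r_j)$, at which the tangent plane to $\Gamma_j$ has slope at most $2L$ over both $V_j$ and $\R^d$. Moreover, $\Gamma_j-z_j$ is the graph over $V_j$ of a polynomial $\widetilde Q_j$ with $r_jK(\widetilde Q_j)\to0$.

\emph{Step 2: change of base plane.} By Lemma \ref{base}, $\Gamma_j\cap B(0,4\rho_j)$ lies on the graph over $\R^d$ of a $C$-Lipschitz map $f_j$ with $|D^{k+1}f_j|\le CK(\widetilde Q_j)^k$. Let $P_j$ be the Taylor polynomial of $f_j$ at $0$ of degree $k$, and put $K_j=K(P_j)$. The lemma gives $K_j\le CK(\widetilde Q_j)$.

The graph of $P_j$ has contact of order $k$ with $\Gamma_j$ at $z_j$, and the order of contact does not depend on the base plane. So the lemma applied to $P_j-P_j(0)$, with the two planes exchanged, gives $K(\widetilde Q_j)\le CK_j$. We conclude that
\begin{equation}\label{err}
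|f-P_j|\le C\big(e_j\rho_j^s+K_j^k\rho_j^{k+1}\big)\ \text{ on }U_j,\qquad K_j\rho_j\to0.
\end{equation}
This finishes the proof if $k=1$.

\emph{Step 3: growth of $K_j$.} Put $\overline K_j=\max(K_j,K_{j+1})$. By \eqref{over}, \eqref{remez} and \eqref{err}, for $2\le i\le k$,
\begin{equation}\label{rec}
|D^iP_{j+1}(0)-D^iP_j(0)|\le C\big(\rho_j^{s-i}+\overline K_j^{\,i-1}(\overline K_j\rho_j)^{k+1-i}\big).
\end{equation}
Fix $\zeta>0$, and put $M_j=\max(K_j,\rho_j^{-\zeta})$ and $\overline M_j=\max(M_j,M_{j+1})$. Since $s\ge k$, $\overline K_j\rho_j\to0$ and $M_j\to\infty$, the right side of \eqref{rec} is $o(\overline M_j^{\,i-1})$. Hence $K_{j+1}\le M_j+o(\overline M_j)$. Also $\rho_{j+1}^{-\zeta}\le\lambda^{-\zeta}M_j$. Together these give $M_{j+1}\le\lambda^{-\zeta}M_j$ for large $j$, and so $K_j=O(\rho_j^{-\zeta})$.

If $s<k+1$, take $k\zeta<k+1-s$. Then $K_j^k\rho_j^{k+1-s}$ decays geometrically, and \eqref{err} gives \eqref{reg}. If $s=k+1$, then $q=\infty$. In this case take $\zeta=1/(2k)$. The right side of \eqref{rec} is then $O(\rho_j^{1/2})$, which is summable. So $K_j$ is bounded, and \eqref{err} again gives \eqref{reg}.
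\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Split the regular points into countably many bounded sets $A$, on each of which \eqref{reg} holds for all $j\ge j_0$ and $\|e(u)\|_{\ell^q}\le M$. Fix such a set. By \eqref{remez} and the continuity of $f$, we have $P_{u,j}(u)\to f(u)$ for $u\in A$.

Put $C_0=8\sqrt d$ and choose an integer $m$ with $(1+C_0\lambda^m)^d<2\tau_1$. For $j\ge j_1:=j_0+m+1$, set $\bar e_j(u)=\sum_{i=j-m-1}^je_i(u)$. If $u,u'\in A$ and $|u-u'|\le C_0\rho_j$, then $|U_{u,j-m}\cap U_{u',j-m}|\ge c\rho_j^d$. Use \eqref{remez} on this intersection, and on the intersections \eqref{over} at the intermediate scales. For $j'\in\{j,j+1\}$ and all $i\ge0$ this gives
\begin{equation}\label{coh}
|D^i(P_{u,j}-P_{u',j'})|\le C\rho_j^{s-i}\big(\bar e_j(u)+\bar e_{j'}(u')\big)\qquad\text{on }B(u,C_0\rho_j).
\end{equation}

\emph{The case $X=C^{k,\alpha}$.} Here $s>k$. By \eqref{coh} with $u'=u$, the polynomials $P_{u,j}$ converge to a polynomial $P_u$ with $P_u(u)=f(u)$ and $|D^i(P_u-P_{u,j})|\le C\rho_j^{s-i}$ on $B(u,C_0\rho_j)$. Choosing $\rho_j$ comparable to $|u-u'|$ in \eqref{coh}, we get
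\[
|D^i(P_u-P_{u'})(u)|\le C|u-u'|^{s-i}\qquad(0\le i\le k)
\]
whenever $u,u'\in A$ and $|u-u'|\le\rho_{j_1}$. Cut $A$ into pieces of diameter at most $\rho_{j_1}$. On the closure of each piece, Whitney's theorem \cite[Chapter VI, Theorem 4]{S} gives an extension of $f$ of class $C^{k,\alpha}$.

\emph{The case $X=B^s_q$.} Let $\varphi$ be a smooth function supported in $[-1,1]^d$ whose integer translates sum to $1$. For $a\in\mathbb Z^d$, put $\varphi_{j,a}(v)=\varphi(v/\rho_j-a)$ and $I_{j,a}=\rho_j(a+[-1,1]^d)$. Call $(j,a)$ \emph{active} if $I_{j,a}$ meets $A$. All sums below run over active pairs.

For an active pair, choose $u_{j,a}\in A\cap B(\rho_ja,3\sqrt d\rho_j)$ at which $\bar e_j$ is within $\rho_j$ of its infimum over that set. Write $P_{j,a}=P_{u_{j,a},j}$, and define
\[
g_j=\sum_a\varphi_{j,a}P_{j,a},\qquad
w_j=\sum_{a,a'}\varphi_{j,a}\varphi_{j+1,a'}(P_{j+1,a'}-P_{j,a}),\qquad
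\omega_j=\sum_a\bar e_j(u_{j,a})\mathbf 1_{I_{j,a}}.
\]
On $A$ we have $w_j=g_{j+1}-g_j$ and, by \eqref{coh}, $g_j\to f$. Also by \eqref{coh}, on all of $\R^d$,
\begin{equation}\label{wj}
|D^iw_j|\le C\rho_j^{s-i}(\omega_j+\omega_{j+1})\qquad(0\le i\le k+1).
\end{equation}

We claim that $\|(\omega_j(v))_j\|_{\ell^q}\le C$ for every $v\in\R^d$. Suppose that $v$ lies in an active cube of generation $l$, and let $u$ be a point of $A$ in that cube. For $j\le l$, every cube $I_{j,a}$ containing $v$ satisfies $|u-\rho_ja|\le3\sqrt d\rho_j$. So $\omega_j(v)\le C(\bar e_j(u)+\rho_j)$ for all $j\le l$. This bounds the $\ell^q$ norm of $(\omega_j(v))_{j\le l}$ independently of $l$, and the claim follows.

All the $\omega_j$ are supported in one bounded set. Hence the numbers $a_j=\|\omega_j+\omega_{j+1}\|_{L^q}$ form a sequence in $\ell^q$. Since $s>1$, \eqref{wj} shows that
\[
g=g_{j_1}+\sum_{j\ge j_1}w_j
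\]
converges in $C^1$. It has compact support and equals $f$ on $A$. Finally, \eqref{wj} gives
\[
\|\Delta_y^{k+1}w_j\|_{L^q}\le C\min(1,|y|/\rho_j)^{k+1}\rho_j^s\,a_j.
\]
Since $0<s<k+1$, Young's inequality for sequences shows that $g\in B^s_q$.
\end{proof}

\section{Remarks and complements}\label{s4}

\subsection{Sharpness of the hypotheses}

The examples below have $d=1$ and $n=2$. For the first two, put
\[
h_1=\tfrac1{16},\qquad h_{j+1}=h_j^{4(j+1)},\qquad R_j=h_j^{1/j},
\]
so that $R_j=h_{j-1}^4$ for $j\ge2$. The first construction is in the spirit of \cite{T19}.

\begin{ex}[Theorems \ref{I} and \ref{II} fail for $\tau=\frac12$]
Let $\epsilon_j(t)\in\{0,1\}$ be the parity of $\lfloor t/h_j^3\rfloor$, and let $f=\sum_jh_j\epsilon_j$. Let $\mu$ be the image of Lebesgue measure under $t\mapsto(t,f(t))$. Then $\mu(B(x,r))\le2r$, so $\mu\ll\HH^1$.

Let $x=(t,f(t))$ and $R_{j+1}<r\le R_j$, with $j$ large. The ball $B(x,r)$ meets the graph only above the interval $I\ni t$ of length $h_{j-1}^3>2r$ on which $\epsilon_1,\dots,\epsilon_{j-1}$ are constant. Split this part of the graph into two sheets according to the value of $\epsilon_j$.

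The sheet containing $x$ is within $2h_{j+1}\le2r^{j+1}$ of the horizontal line through $x$. Its points with $|t'-t|\le r-2h_{j+1}$ lie in the ball. The other sheet is at vertical distance at least $h_j/2$ from $x$, so its points in the ball have $|t'-t|\le r-h_j^2/8$. Each sheet occupies half of any subinterval of $I$, up to an error $h_j^3$. Also, $I$ extends beyond distance $r$ on at least one side of $t$. So either the second sheet misses the ball, or the first carries more of its mass, by at least $h_j^2/16-h_{j+1}-2h_j^3>0$. Thus $b^\mu_{k,1/2}(x,r)\le2r^j$, which decays faster than every power of $r$.

In $B(x,4h_j)$, the two sheets are spread along parallel segments of length at least $h_j$, at distance about $h_j$ from each other. So mass at least $ch_j$ lies at distance at least $ch_j$ from any given line. This cannot happen at a typical point of a Lipschitz graph. Hence $\mu$ gives zero mass to every Lipschitz graph.
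\end{ex}

\begin{ex}[An upper bound on the density is needed]\label{cantor}
Let $(v_j)$ be dense in the unit circle, and let $\mu$ be the law of $\sum_j\pm h_jv_j$ with independent fair signs. If $x\in\operatorname{supp}\mu$ and $R_{j+1}<r\le R_j$, all the mass of $B(x,r)$ lies within $4r^{j+1}$ of the line $x+\R v_j$. So $b$ and $\beta_{k,p}^\mu$ decay faster than every power of $r$.

The mass of $B(x,3h_j)$ is shared equally by two clusters, which are separated in the direction $v_j$. If $x$ were a density point of a Lipschitz graph, both clusters would meet the graph for all large $j$. The graph would then have chords in a dense set of directions, which is impossible. So $\mu$ gives zero mass to every Lipschitz graph.
\end{ex}

\begin{rk}
The exponent $d+p(s-1)$ in Theorem \ref{III} cannot be increased. If $d+p(s-1)<t\le n$ and $\mu(B(x,r))\le Cr^t$ for all balls, then $\beta^\mu_{k,p}(x,r)\le Cr^{(t-d)/p}$. So $J_{s,q}[\beta^\mu_{k,p}]$ is finite, although $\mu$ vanishes on every Lipschitz graph.
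\end{rk}

\begin{rk}
The decomposition in Theorem \ref{III}(2) cannot be avoided. Let $\mu$ be length on $[0,1]\times\{0\}$, plus $j^{-2}$ times length on $[0,1]\times\{2^{-j}\}$ for each $j\ge1$. This measure is carried by lines. At interior points of the bottom segment, however, $\beta^\mu_{1,p}(x,r)\ge c(\log(1/r))^{-2/p}$ for small $r$. This is why the pointwise characterizations use quantiles.
\end{rk}

\subsection{A $C^{1,\alpha}$ graph which is not $H^{1+\alpha}$-rectifiable}

Badger \cite[Section 4]{B} asked whether \eqref{ghi} is necessary for $C^{1,\alpha}$ rectifiability. The next example shows that it is not, even after a countable decomposition.

\begin{ex}\label{weier}
Let $s=1+\alpha$ with $0<\alpha<1$, and let $f(t)=\sum_{j\ge0}2^{-js}\cos(2^jt)$, which belongs to $C^{1,\alpha}$. We claim that no part of its graph of positive length is $B^s_q$-rectifiable with $q<\infty$.

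Suppose otherwise. Apply Theorem \ref{II} with $\tau$ arbitrarily close to $1$, at a typical point $(t,f(t))$ that is a density point of that part. For each $\e>0$ we find an arbitrarily small $r$ and an affine function $P$ such that $|f-P|\le\e r^s$ on $[t-r,t+r]$, outside a set of length $\e r$. By Taylor's theorem and \eqref{remez}, $|f(y)-P(y)|\le C(r+|y-t|)^s$ for all $y\in\R$.

Let $\psi$ be a Schwartz function whose Fourier transform $\widehat\psi(\xi)=\int\psi(y)e^{-i\xi y}dy$ is supported in $(\frac12,2)$ and equals $1$ at $1$. Given $A\ge1$, choose $j$ with $A\le2^jr<2A$. Then
\[
\tfrac12=2^{js}\Big|\int(f-P)(t+2^{-j}y)\psi(y)\,dy\Big|\le C\e A^{s+1}+C\int_{|y|>A}|y|^s|\psi(y)|\,dy.
\]
Taking $A$ large and then $\e$ small gives a contradiction.
\end{ex}

\end{document}
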